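\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Res}{\mathrm{Res}}

\title{{\bf Circular Proofs Beat Exhaustive Search}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unsatisfiable $k$-CNF with $n$ variables can be refuted by going
through its $2^n$ truth assignments. For Resolution, DNF-Resolution and
Bounded-Depth Frege, the best known exponent still tends to $n$ as $k$
grows. We show that the circular proofs of Atserias and Lauria do much
better. For every $k$ and every $\epsilon>0$ there is a constant $K$
such that \emph{every} unsatisfiable $k$-CNF has a circular refutation
of size $O(2^{(1/2+\epsilon)n})$ whose lines are $K$-DNFs. Hence the
analogue of the Strong Exponential Time Hypothesis is false for Circular
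DNF-Resolution, and for Sherali-Adams with extension variables for
clauses. With squares the exponent becomes sublinear: Sums-of-Squares
with extension variables for clauses refutes every unsatisfiable $k$-CNF
in size $2^{O(n/\log\log n)}$. We also show that this last system needs
size $2^{n^{\Omega(1)}}$ for some 3-CNFs, so its worst-case complexity
lies, unconditionally, strictly between polynomial and $2^{\Omega(n)}$.
The upper bounds use the idea behind the recent subexponential
algorithms for 3-SAT, which we prove from scratch in a form that cuts
and splits can verify.
\end{abstract}

\section{Introduction}

How much better than a truth table can a proof system be on its worst
input? For unsatisfiable $k$-CNFs with $n$ variables, Tree-like
Resolution achieves size $2^{(1-\Omega(1/k))n}$~\cite{BT16}. The saving
in the exponent disappears as $k$ grows. As far as we know, no saving
that is independent of $k$ has been obtained for any proof system whose
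lines are DNFs, or bounded-depth formulas over $\wedge$, $\vee$ and
$\neg$. The statement that there is no such saving is the Strong
Exponential Time Hypothesis (Strong ETH) for the proof system. The
statement that some 3-CNFs need size $2^{\Omega(n)}$ is the
corresponding form of the Exponential Time Hypothesis (ETH).

Atserias and Lauria~\cite{AL23} proposed to make proofs stronger by
changing their shape while leaving their lines alone. In their
\emph{circular proofs} the graph of inferences may have cycles. Each
inference carries a positive weight, and only the hypotheses may be
consumed in a larger amount than they are produced. They proved that
Circular Resolution is equivalent to Sherali-Adams, and that Circular
Frege is no stronger than Frege. Thus cycles help weak systems on
particular formulas, such as the pigeonhole principle.

We show that, as soon as clauses are replaced by DNFs of bounded width,
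cycles give a large saving on all formulas. Let $\Res(K)$ denote
Resolution over $K$-DNFs~\cite{Kra01}. Our first result,
Theorem~\ref{thm:half}, says that for all $k$ and $\epsilon>0$ there is
a constant $K$ such that every unsatisfiable $k$-CNF has a Circular
$\Res(K)$ refutation of size $O(2^{(1/2+\epsilon)n})$. So Strong ETH
fails for Circular DNF-Resolution.

The refutation has three stages. First, a case analysis reduces to a
formula $G$ in which each variable occurs a bounded number of times.
Second, $G$ is rewritten as a linear combination of $2^{O(\epsilon n)}$
CNFs of bounded width, each of which falls apart into components with
$O(\epsilon n)$ variables. The combination has negative coefficients.
Circular proofs can handle these, because a cut with negative weight is
a split with positive weight. Third, we divide the variables into halves
$y$ and $z$, and use
\[
G(y,z) \;\leq\; \sum_{z'} G(y,z').
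\]
The right-hand side has $2^{n/2}$ summands and depends on $n/2$
variables. The proof evaluates it one component at a time and finds
that it is zero.

\paragraph{Adding squares}
In algebraic terms, a circular proof with DNFs is a Sherali-Adams proof
with one extension variable for each clause. If squares are also allowed
we get a version of Sums-of-Squares that we call DNF-SOS. Without the
extension variables, Sums-of-Squares needs size $2^{\Omega(n)}$ for some
3-CNFs~\cite{Gri01,AH19}. Our second result, Theorem~\ref{thm:sos}, says
that DNF-SOS refutes every unsatisfiable $k$-CNF in size
$2^{O(n/\log\log n)}$. So no lower bound of the form $2^{\Omega(n)}$
survives this one layer of extension variables, whether for Tseitin
formulas, for random formulas, or for any others.

Nonetheless, DNF-SOS is within reach of the classical lower bound
methods. Theorem~\ref{thm:lower} shows that it needs size
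$2^{n^{\Omega(1)}}$ for a 3-CNF encoding of the parity principle. We
know of no other natural proof system for which both a superpolynomial
lower bound and a $2^{o(n)}$ upper bound for all 3-CNFs have been
proved.

\paragraph{Earlier work}
Strong ETH was proved for Tree-like Resolution by Pudl\'ak and
Impagliazzo~\cite{PI00}, and for Regular Resolution by Beck and
Impagliazzo~\cite{BI13}. For general Resolution, \cite{BI13} gives the
lower bound $(3/2)^{(1-\epsilon)n}$. In the opposite direction,
Williams~\cite{Wil16} gave Merlin-Arthur proofs of unsatisfiability of
size about $2^{n/2}$. He too sums over half of the variables, but his
verifier is randomized.

The algorithmic ETH was recently refuted in two preprints
\cite{Cla26,Ope26}; see also~\cite{MP26,Gas26}. Uezato and
Sonoda~\cite{US26} then asked which proof systems refute all
unsatisfiable 3-CNFs in size $2^{o(n)}$. They obtained the exponent
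$O(n/\log\log n)$ for $\mathrm{TC}^0$-Frege, a system with no known
superpolynomial lower bounds, and left Bounded-Depth Frege open. What is
new in Theorem~\ref{thm:sos} is the proof system and not the exponent.

Section~\ref{sec:sep} is an adaptation of the idea of
\cite{Cla26,Ope26}, which is to write a network as a sum of pieces that
have low rank across different cuts. We follow a hint from the account
of Gaspers~\cite[Remark~9]{Gas26}, who credits O'Donnell's exposition
of~\cite{Ope26}: flipping many bits is a polynomial in flips of single
bits, up to a correction of low rank. We need a version in which each
identity involves few variables and no hidden ones, so we give full
proofs and rely on none of these preprints. The interpolation in
Lemma~\ref{lem:hops} is familiar from the work on non-rigidity of Alman
and Williams~\cite{AW17}. The order of summation in
Lemma~\ref{lem:sumout} is that of Yates's algorithm. The proof of
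Lemma~\ref{lem:two} uses a rank inequality of the kind studied
in~\cite{CHLW14}, and the nested squares of Section~\ref{sec:sos} are
the usual device behind box norms. The dictionary between flows and
linear identities is that of~\cite{AL23}, applied to DNFs; weighted
proofs with formulas of higher depth are studied in~\cite{BB22}.
Algebraic proofs with variables for conjunctions appear in~\cite{GL07}.

\section{Preliminaries}

\subsection{Formulas}

Logarithms are binary. A \emph{clause} is a set of literals on distinct
variables, and its \emph{width} is its cardinality. The empty clause is
$\Box$. A \emph{CNF} is a set of clauses, the empty CNF is $\top$, and
$A\wedge B$ denotes the union of $A$ and $B$. In a \emph{$K$-CNF} all
clauses have width at most $K$. A CNF also denotes the $0$-$1$ function
that it computes.

For a clause $C$, we write $\overline{C}$ for the CNF made of the
negations of the literals of $C$ as unit clauses. A CNF $A$ is
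\emph{contradictory} if $\overline{C}\subseteq A$ for some $C\in A$.
This includes the case that $\Box\in A$, and the case that $A$ has two
opposite unit clauses. We identify a partial assignment $\alpha$ with
the CNF of the unit clauses that it makes true. The restriction
$A|_\alpha$ is obtained by deleting the satisfied clauses and the
falsified literals.

\subsection{Circular Proofs with DNFs}

We use the three rules of~\cite{AL23}, called \emph{axiom}, \emph{cut}
and \emph{split}:
\[
\frac{}{T\vee\overline{T}}
\qquad\qquad
\frac{D\vee T \qquad D\vee\overline{T}}{D}
\qquad\qquad
\frac{D}{D\vee T \qquad D\vee\overline{T}}.
\]
Here $D$ is a DNF, $T$ is a conjunction of literals on distinct
variables, and $\overline{T}$ is the disjunction of their negations.
Consider a directed bipartite graph of DNFs and inferences, possibly
with cycles, in which each inference is joined to its premises and to
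its conclusions. Give each inference a positive \emph{flow}. The
\emph{balance} of a DNF is the total flow of the inferences that
conclude it minus the total flow of those that have it as a premise. The
graph is a \emph{circular refutation} of a CNF $F$ if, for some choice
of flows, the empty DNF has positive balance and only clauses of $F$
have negative balance.

The \emph{size} is the total size of the DNFs. The flows are not
counted, since they can be recovered in polynomial time~\cite{AL23}. We
call this system \emph{Circular DNF-Resolution}. If all conjunctions
have at most $K$ literals, we call it \emph{Circular $\Res(K)$}.

\subsection{Sums-of-Squares with Clause Variables}

The system \emph{DNF-SOS} has a variable $Y_C$ for each clause $C$. For
a CNF $A$, let $Y^A=\prod_{C\in A}Y_C$. A refutation of $F$ is a
polynomial identity with rational coefficients
\[
-1=\sum_i \mu_i R_i^2+\sum_j Q_jP_j,
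\]
where each $\mu_i$ is non-negative and each $P_j$ is one of
\[
Y_C^2-Y_C, \qquad\qquad 1-Y_C-Y^{\overline{C}}, \qquad\qquad
Y^{\overline{C}} \ \text{ with } C\in F.
\]
The second of these defines $Y_C$ in terms of literals. The \emph{size}
is the number of bits needed to write the identity, with polynomials
given as lists of monomials and coefficients in binary. If only unit
clauses get variables, this is ordinary Sums-of-Squares with twin
variables. If every $R_i$ is a monomial, it is Sherali-Adams with clause
variables.

\subsection{Sparsification}

We need the Sparsification Lemma together with the branching rule of the
algorithm that proves it. The bound on $\Delta$ is from~\cite{CIP06}.

\begin{theorem}[\cite{IPZ01,CIP06}]\label{thm:ipz}
For $k\geq2$ and $0<\epsilon\leq1/2$ there is an integer
$\Delta=(k/\epsilon)^{O(k)}$ such that, for every $k$-CNF $F$ with $n$
variables, there is a binary tree with at most $2^{\epsilon n}$ leaves
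that is labelled by $k$-CNFs as follows. Subsumed clauses are deleted
from all labels.
\begin{enumerate}\itemsep=0pt
\item The root is labelled by $F$.
\item For an internal node labelled by $G$ there are clauses
$H,C_1,\ldots,C_p$, with every $H\vee C_j$ in $G$, such that the
children are labelled by $G\wedge H$ and by
$G\wedge C_1\wedge\cdots\wedge C_p$.
\item In the label of a leaf, each variable occurs in at most $\Delta$
clauses.
\end{enumerate}
\end{theorem}

\section{Formal Sums}

We will not draw the circular proofs. Instead we compute with linear
combinations of CNFs, where the CNF $A$ stands for the line that is
falsified exactly when $A$ holds.

\subsection{Definition}

A \emph{formal sum} is an expression $P=\sum_A\lambda_A[A]$, where $A$
ranges over CNFs and the $\lambda_A$ are rational. Its number of
non-zero terms is $|P|$, and its \emph{value} is the function
$\sum_A\lambda_AA$. It is \emph{over} $Y$ if it mentions only variables
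from $Y$. Products and restrictions are defined by
$[A][B]=[A\wedge B]$, by $[A]|_\alpha=[A|_\alpha]$, and by linearity.
Note that $[A]^2=[A]$, and that restriction commutes with products. For
a CNF $A$ and a clause $C$, put
\[
\partial(A,C)=[A]-[A\wedge C]-[A\wedge\overline{C}].
\]
We write $P\equiv Q$ \emph{at cost $N$} if $Q-P$ is a linear combination
of at most $N$ such expressions. In this case $P$ and $Q$ have the same
value. We write $P\leq Q$ \emph{at cost $N$} if $Q-P$ is a sum of at
most $N$ summands of the forms $\lambda\,\partial(A,C)$ and $\mu[A]$,
with $\lambda$ arbitrary and $\mu\geq0$. These relations can be added
and chained, and then their costs add up. The \emph{width} of a relation
is the largest width of a clause that it involves.

If $A$ is contradictory because of $C$, then $\partial(A,C)=-[A]$, so
$[A]\equiv0$ at cost $1$. The next two lemmas introduce only unit
clauses and subclauses of clauses that are already present.

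\begin{lemma}\label{lem:basic}
Let $A,B$ be CNFs, $C$ a clause, $\alpha$ a partial assignment, and $Y$
a set of variables.
\begin{enumerate}\itemsep=0pt
\item If $P\equiv Q$ at cost $N$, then $RP\equiv RQ$ at cost $|R|N$, and
$P|_\alpha\equiv Q|_\alpha$ at cost $N$.
\item $[A\wedge B]\leq[A]$ at cost $2|B|$.
\item If $A\wedge\overline{C}$ is contradictory, then
$[A]\equiv[A\wedge C]$ at cost $2$.
\item $[A]\equiv\sum_{y\in\{0,1\}^Y}[A\wedge y]$ at cost $2^{|Y|}$.
\item $[A\wedge\alpha]\equiv[A|_\alpha\wedge\alpha]$ at cost $4|A|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1, we have $[B]\,\partial(A,C)=\partial(A\wedge B,C)$. If $\alpha$
does not satisfy $C$, then
$\partial(A,C)|_\alpha=\partial(A|_\alpha,C|_\alpha)$. If it does, the
first two terms cancel and the third contains $\Box$. For 2, remove the
clauses of $B$ one at a time. For 3, use $\partial(A,C)$ and
$[A\wedge\overline{C}]\equiv0$. For 4, use one $\partial$ with a unit
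clause at each internal node of the complete decision tree on $Y$.

For 5, we use 3 to bring both sides to
$[A\wedge A|_\alpha\wedge\alpha]$. Let $C\in A$. If $\alpha$ satisfies
$C$, then $\alpha\wedge\overline{C}$ is contradictory, so $C$ can be
added on the right. Otherwise $C\wedge\alpha\wedge\overline{C|_\alpha}$
and $C|_\alpha\wedge\overline{C}$ are both contradictory, so $C|_\alpha$
can be added on the left and $C$ on the right.
\end{proof}

\begin{lemma}\label{lem:local}
If $P$ and $Q$ have the same value and are over a set $Y$ of at most $s$
variables, where $s\geq1$, then $P\equiv Q$ at cost $(|P|+|Q|)2^{O(s)}$.
\end{lemma}

\begin{proof}
A CNF $A$ over $Y$ has at most $3^s$ clauses. Parts 4 and 5 of
Lemma~\ref{lem:basic} give $[A]\equiv\sum_y[A|_y\wedge y]$, and each
$A|_y$ is $\top$ or $\{\Box\}$. Hence $[A]\equiv\sum_yA(y)[y]$ at cost
$2^{O(s)}$. Apply this to all terms of $P$ and $Q$.
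\end{proof}

\subsection{From Formal Sums to Circular Proofs}

Adding the clauses of $F$ one at a time to $\top$, and using part 2 of
Lemma~\ref{lem:basic}, we get at polynomial cost
\begin{equation}\label{eq:hyp}
[\top]\;\leq\;[F]+\sum_{C\in F}[\overline{C}].
\end{equation}

\begin{lemma}\label{lem:circular}
Let $F$ be a $K$-CNF with $n\geq2$ variables. If $[F]\leq0$ at cost
$N\geq1$ and width $K$, then $F$ has a Circular $\Res(K)$ refutation of
size $Nn^{O(K)}$.
\end{lemma}

\begin{proof}
We may assume that $\Box\notin F$. By~\eqref{eq:hyp} there is an
identity
\begin{equation}\label{eq:balance}
[\top]+\sum_A\mu_A[A]-\sum_{C\in F}[\overline{C}]
=\sum_j\lambda_j\,\partial(A_j,C_j)
\end{equation}
with $Nn^{O(K)}$ summands and all $\mu_A\geq0$. We take one vertex for
each CNF $A$ that we use, and label it by the $K$-DNF that negates $A$.
Let $\beta(A)$ be its balance. A cut with flow $\lambda$ that concludes
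$A$ from $A\wedge C$ and $A\wedge\overline{C}$ contributes
$\lambda\,\partial(A,C)$ to $\sum_A\beta(A)[A]$. The opposite split
contributes $-\lambda\,\partial(A,C)$. So each summand on the right
of~\eqref{eq:balance} is realized by a cut or by a split, according to
its sign.

The one exception is when $A\wedge C$ and $A\wedge\overline{C}$ are the
same vertex. Then $A$ contains $C\wedge\overline{C}$, and the summand is
$\nu[A]$ for some $\nu$. If $\nu<0$ we omit it. If $\nu>0$ we use the
axiom that corresponds to $C\wedge\overline{C}$, followed by splits that
add the remaining clauses of $A$, all with flow $\nu$. In both cases the
balances can only increase.

Thus $\beta(A)$ is at least the coefficient of $[A]$ on the left
of~\eqref{eq:balance}. It is positive for the empty DNF, and it is
negative only for clauses of $F$. Every $K$-DNF has size $n^{O(K)}$.
\end{proof}

\begin{lemma}\label{lem:sparse}
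Let $F$, $\epsilon$ and $\Delta$ be as in Theorem~\ref{thm:ipz}, with
$F$ unsatisfiable. Then $[F]\leq\sum_G[G]$ at cost
$2^{\epsilon n}n^{O(k)}$ and width $k$, where $G$ ranges over at most
$2^{\epsilon n}$ unsatisfiable $k$-CNFs without $\Box$ in which each
variable occurs in at most $\Delta$ clauses.
\end{lemma}

\begin{proof}
At an internal node, $[G]\equiv[G\wedge H]+[G\wedge\overline{H}]$. Each
$G\wedge\overline{H}\wedge\overline{C_j}$ is contradictory, so
$C_1,\ldots,C_p$ can be added to the last term. After dropping clauses,
$[G]$ is at most the sum of its two children. Every label implies $F$,
so it is unsatisfiable. The leaves that contain $\Box$ are $\equiv0$.
\end{proof}

\section{Separating a Sparse Formula}\label{sec:sep}

Let $\Pi$ be a partition of the variables, where empty parts are
allowed. We say that $\Pi$ \emph{separates} a CNF if each clause lies
within one part, and that it separates a formal sum if it separates all
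its terms. For a rational-valued function $f$, let $\rk_\Pi(f)$ be the
least $M\geq1$ such that $f$ is the value of a formal sum with at most
$M$ terms that is separated by $\Pi$. Clearly
$\rk_\Pi(ff')\leq\rk_\Pi(f)\rk_\Pi(f')$. If $f$ depends only on $Y$,
then by restricting the other variables we may take the formal sum to be
over $Y$.

Throughout this section $k\geq2$, $\gamma$ and $q$ are positive
integers, and
\[
c=\gamma q,\qquad g=2^\gamma,\qquad W=2^c,\qquad w=kW,\qquad
\eta=c^{-1/7}.
\]
We assume that $g\leq c$ and that $c\geq c_0$, where $c_0$ is a
sufficiently large absolute constant. The constants in the $O$-notation
of this section are absolute.

\begin{theorem}\label{thm:sep}
Let $G$ be a $k$-CNF without $\Box$ over $n>2kW^{2k}$ variables, each
occurring in at most $\Delta$ clauses, and let $\kappa=2k\Delta\eta$.
There are partitions $\Pi_1,\ldots,\Pi_q$, each into $g$ parts of at
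most $2n/g$ variables, and at most $2^{\kappa n}$ formal sums $P_\sigma$
with values $f_\sigma$, such that:
\begin{enumerate}\itemsep=0pt
\item $[G]\equiv\sum_\sigma P_\sigma$ at cost
$\Delta n\,2^{3\kappa n+O(w)}$ and width $w$,
\item each $P_\sigma$ is separated by some $\Pi_i$, and
$|P_\sigma|\leq2^{\kappa n}$,
\item $\frac1q\sum_{i=1}^q\log\rk_{\Pi_i}(f_\sigma)\leq\kappa n$ for
each $\sigma$,
\item each $f_\sigma$ takes dyadic rational values of $O(ck\Delta n)$
bits.
\end{enumerate}
\end{theorem}

The plan is to place the variables at the points of the cube
$\Omega=\mathbb{Z}_2^c$. We divide its coordinates into $q$ blocks of
length $\gamma$. For each $i\in[q]$, the value of the $i$-th block
divides $\Omega$ into $g$ \emph{slabs}, and these will be the parts of
$\Pi_i$. To evaluate a clause, its variables must travel to a common
point. A typical trip changes most blocks, so it leaves its slab for
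most $i$. We will replace long trips by short ones.

\subsection{Short Trips}

Let $\chi_y(z)=(-1)^{y\cdot z}$, let $|z|$ be the Hamming weight of $z$,
and put $D=\lceil c^{2/3}\rceil$.

\begin{lemma}\label{lem:hops}
For every $\delta\in\Omega$ there are a set $B\subseteq\Omega$ with
$|B|\leq2e^{-D^2/(2c)}W$, and numbers $a(z)$ and $b(y)$, such that
$a(z)=0$ whenever $|z|>D$, and for all $z\in\Omega$
\[
\mathbf{1}(z=\delta)=a(z)+\sum_{y\in B}b(y)\chi_y(z).
\]
All these numbers are integer multiples of $1/W$ of absolute value
$2^{O(c)}$.
\end{lemma}

\begin{proof}
Let $s(y)$ be the number of coordinates in which both $y$ and $\delta$
are $1$, so that $\chi_y(\delta)=(-1)^{s(y)}$. Let $s_0,\ldots,s_0+D'$
be the integers within distance $D/2$ of $|\delta|/2$. Then $D'\leq D$.
The polynomial
\[
p(s)=(-1)^{s_0}\sum_{j=0}^{D'}(-2)^j\binom{s-s_0}{j}
\]
equals $(-1)^s$ at these integers. On $\{0,\ldots,c\}$ it takes integer
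values of absolute value $2^{O(c)}$. Put
\[
a(z)=\frac1W\sum_{y\in\Omega}p(s(y))\chi_y(z),
\qquad
b(y)=\frac{\chi_y(\delta)-p(s(y))}{W},
\]
and let $B$ be the support of $b$. The identity is Fourier inversion.
Since $p(s(y))$ has degree at most $D$ in the bits of $y$, its Fourier
coefficient $a(z)$ vanishes for $|z|>D$. The bound on $|B|$ is
Hoeffding's inequality.
\end{proof}

\subsection{One Orbit of Clauses}

Fix $\delta_1,\ldots,\delta_k\in\Omega$. The $w$ elements of
$J=\Omega\times[k]$ are called \emph{slots}. The slot $(v,h)$ has
\emph{source} $v+\delta_h$ and \emph{target} $v$. Each slot $j$ has a
Boolean variable $\xi_j$. In this subsection $\Pi_i$ groups these
variables by the $i$-th block of their sources.

\begin{lemma}\label{lem:orbit}
Let $T(\xi)=\prod_{v\in\Omega}f_v(\xi_{(v,1)},\ldots,\xi_{(v,k)})$,
where each $f_v$ is a Boolean function. Then $T$ is a sum of at most
$2^{\eta w}$ functions $T_d$, each of which satisfies
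\[
\frac1q\sum_{i=1}^q\log\rk_{\Pi_i}(T_d)\leq\eta w.
\]
The values of $T_d$ are integer multiples of $W^{-w}$ of absolute value
$2^{O(cw)}$.
\end{lemma}

\begin{proof}
\emph{First step: the pieces.}
Take commuting indeterminates $U_j$ for $j\in J$. Extend each $f_v$ by
zero from $\{0,1\}^k$ to $\mathbb{N}^k$, and define a linear functional
on polynomials by
\[
\Phi\Big(\prod_jU_j^{e_j}\Big)=\prod_vf_v(e_{(v,1)},\ldots,e_{(v,k)}).
\]
Thus $T(\xi)=\Phi(\prod_jU_j^{\xi_j})$, and $\Phi$ vanishes on the
monomials that are not multilinear. Let $a_h,b_h,B_h$ be given by
Lemma~\ref{lem:hops} for $\delta_h$. Since $v+\delta_h+v'=\delta_h$
holds only for $v'=v$, we have
\begin{equation}\label{eq:trip}
U_{(v,h)}=\sum_{v'}a_h(v+\delta_h+v')\,U_{(v',h)}
+\sum_{y\in B_h}b_h(y)\chi_y(v+\delta_h)\sum_{v'}\chi_y(v')U_{(v',h)}.
\end{equation}
List the linear forms $\sum_{v'}\chi_y(v')U_{(v',h)}$, for $h\in[k]$ and
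$y\in B_h$, as $\Lambda_1,\ldots,\Lambda_m$. Then
$m\leq2e^{-D^2/(2c)}w$.

Take further indeterminates $t_1,\ldots,t_q$, which $\Phi$ treats as
scalars. In the first sum of~\eqref{eq:trip}, multiply the term of $v'$
by each $t_i$ such that $v+\delta_h$ and $v'$ differ in the $i$-th
block. Leave the second sum as it is. Call the resulting right-hand side
$V_{(v,h)}$. By Lemma~\ref{lem:hops} it has total degree at most $D$ in
$t$. Define the functions $T_d$ by
\begin{equation}\label{eq:pieces}
\Phi\Big(\prod_jV_j^{\xi_j}\Big)
=\sum_dT_d(\xi)\,t_1^{d_1}\cdots t_q^{d_q}.
\end{equation}
Setting every $t_i$ to $1$ gives $T=\sum_dT_d$. Only the vectors $d$
with all $d_i\leq w$ and $\sum_id_i\leq Dw$ occur. There are at most
$(w+1)^q\leq2^{\eta w}$ of them. The coefficients of each $V_j$ are
multiples of $1/W$ whose absolute values add up to $2^{O(c)}$, which
gives the claim about the values of $T_d$.

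\medskip\noindent
\emph{Second step: separating a piece.}
Fix $d$ and $i$, and let $a$ range over the $g$ slabs of the $i$-th
block. Let $J_a$ be the set of slots with source in $a$. Call a
polynomial \emph{$a$-local} if it involves only those $U_j$ whose target
is in $a$. Define $\Phi_a$ on such polynomials like $\Phi$, with the
product taken over $v\in a$. If each $E_a$ is $a$-local, then
\begin{equation}\label{eq:factor}
\Phi\Big(\prod_aE_a\Big)=\prod_a\Phi_a(E_a).
\end{equation}
For $j\in J_a$, write $V_j=N_j+t_iM_j+L_j$. Here $N_j$ and $t_iM_j$ are
the parts of the first sum with targets inside and outside $a$,
respectively, and $L_j$ is the second sum. So $N_j$ is $a$-local, $L_j$
is a linear combination of $\Lambda_1,\ldots,\Lambda_m$, and none of
$N_j,M_j,L_j$ involves $t_i$. The coefficient of $t_i^{d_i}$
in~\eqref{eq:pieces} is therefore
\[
\sum_{S\subseteq J,\ |S|=d_i}\Phi\Big(\prod_{j\in S}\xi_jM_j
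\cdot\prod_a\prod_{j\in J_a\setminus S}(N_j+L_j)^{\xi_j}\Big).
\]
For each $S$ we make three expansions.
\begin{enumerate}\itemsep=0pt
\item Expand $\prod_{j\in S}M_j$ into monomials in $U$, with
coefficients that depend on $t$ but not on $\xi$. Only the multilinear
monomials matter. Each is given by a set $S'$ of $d_i$ slots, and is a
product of $a$-local monomials $U^{S'_a}$.
\item Treating the $\Lambda$'s as indeterminates, expand
$\prod_{j\in J_a\setminus S}(N_j+L_j)^{\xi_j}
=\sum_{\mu_a}\Lambda^{\mu_a}E_{a,\mu_a}$, where
$\mu_a\in\mathbb{N}^m$ has sum at most $|J_a|$. The polynomial
$E_{a,\mu_a}$ is $a$-local, and depends on $\xi_j$ only for $j\in J_a$.
\item Write each $\Lambda_l$ as the sum of its $a$-local parts
$\Lambda_{l,a}$. Then $\prod_a\Lambda^{\mu_a}$ is a linear combination,
with constant coefficients, of products
$\prod_a\prod_l\Lambda_{l,a}^{\nu_{a,l}}$, where each
$\nu_a\in\mathbb{N}^m$ has sum at most $w$.
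\end{enumerate}
By~\eqref{eq:factor}, the coefficient of $t_i^{d_i}$ becomes a sum of at
most $\binom{w}{d_i}^2\binom{w+m}{m}^{2g}$ expressions
$\lambda(t)\prod_au_a$, one for each choice of $S$, $S'$, $(\mu_a)$ and
$(\nu_a)$. Here $\lambda(t)$ does not depend on $\xi$, and
\[
u_a=\prod_{j\in S\cap J_a}\xi_j\cdot
\Phi_a\Big(U^{S'_a}\,E_{a,\mu_a}\prod_l\Lambda_{l,a}^{\nu_{a,l}}\Big).
\]
As a polynomial in $t$, each $u_a$ has at most $(w+1)^q$ monomials. Each
coefficient is a function of $(\xi_j)_{j\in J_a}$ whose values, as in
the first step, are multiples of $W^{-w}$ of absolute value $2^{O(cw)}$.
Writing its positive and negative parts in binary expresses it as a
linear combination of $O(cw)$ Boolean functions, and hence of $O(cw)$
CNFs over these variables. Extracting the coefficient of
$\prod_{i'\neq i}t_{i'}^{d_{i'}}$, we obtain
\[
\rk_{\Pi_i}(T_d)\leq
\binom{w}{d_i}^2\binom{w+m}{m}^{2g}(w+1)^{qg}\,O(cw)^g.
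\]

\medskip\noindent
\emph{Third step: averaging.}
The binary entropy of $x$ is at most $2\sqrt{x(1-x)}$, so
$\log\binom{u+v}{u}\leq2\sqrt{uv}$. Since $g,q\leq c$, this gives
\[
\log\rk_{\Pi_i}(T_d)\leq4\sqrt{d_iw}+4g\sqrt{mw}+O(c^2\log w).
\]
By concavity and $\sum_id_i\leq Dw$, the average over $i$ is at most
\[
w\Big(4\sqrt{D/q}+6c\,e^{-D^2/(4c)}+O(c^32^{-c})\Big).
\]
As $q\geq c/\log c$, the expression in parentheses is
$O(c^{-1/6}\sqrt{\log c})$. This is at most $\eta$ for $c\geq c_0$.
\end{proof}

\subsection{Proof of the Separation}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Place each variable at an independent uniformly random point of
$\Omega$. The \emph{type} of a clause is the list of the points of its
variables, in a fixed order, extended to length $k$ by fresh random
points. It is uniform in $\Omega^k$. There are at most $\Delta n$
clauses, and each shares a variable with at most $k\Delta$ clauses,
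itself included. So the number of clauses of a given type has mean at
most $\Delta n/W^k$ and variance at most $k\Delta^2n/W^k$. By
Chebyshev's inequality and a union bound, some type has more than
$2\Delta n/W^k$ clauses with probability at most $kW^{2k}/n<1/2$. In the
same way, some point receives more than $2n/W$ variables with
probability at most $W^2/n<1/2$. Fix an outcome in which neither
happens. Let $\Pi_i$ group the variables by the $i$-th block of their
points. Its parts have at most $2n/g$ variables.

The types fall into $W^{k-1}$ orbits
$\{(v+\delta_1,\ldots,v+\delta_k):v\in\Omega\}$. So we can write
$G=G_1\wedge\cdots\wedge G_L$, where the clauses of each $G_l$ have
distinct types from a single orbit, and $L\leq2\Delta n/W$. Note that
$\eta wL\leq\kappa n$.

Each $G_l$ is an instance of the function $T$ of Lemma~\ref{lem:orbit}.
Take for $f_v$ the clause of type $(v+\delta_1,\ldots,v+\delta_k)$, or
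the constant $1$ if there is none. Substitute the variables of that
clause for its slots, and $0$ for the unused slots. Every variable sits
at the source of each slot that it fills, so the substitution does not
increase $\rk_{\Pi_i}$. Thus $G_l=\sum_dT_{l,d}$, where the functions
$T_{l,d}$ depend only on the at most $w$ variables of $G_l$ and obey the
bounds of the lemma. Let $R_{l,d,i}$ be a formal sum over these
variables that attains $\rk_{\Pi_i}(T_{l,d})$. Let $R_{l,d}$ be a
shortest one among $R_{l,d,1},\ldots,R_{l,d,q}$, so that
$|R_{l,d}|\leq2^{\eta w}$.

By Lemma~\ref{lem:local}, $[G_l]\equiv\sum_dR_{l,d}$ at cost $2^{O(w)}$.
Make these replacements in $[G]=\prod_l[G_l]$ one factor at a time. At
each step the product of the other factors has at most $2^{2\kappa n}$
terms. By part 1 of Lemma~\ref{lem:basic},
\[
[G]\equiv\prod_l\sum_dR_{l,d}=\sum_\sigma\prod_lR_{l,\sigma_l}
\]
at cost $L2^{2\kappa n+O(w)}$. Here $\sigma$ ranges over the at most
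$2^{\kappa n}$ ways to choose a piece for each $l$.

Let $f_\sigma=\prod_lT_{l,\sigma_l}$, which satisfies 4. The average
over $i$ of $\sum_l\log\rk_{\Pi_i}(T_{l,\sigma_l})$ is at most
$\kappa n$, which gives 3. Choose an $i$ for which this sum is at most
$\kappa n$, and put $P_\sigma=\prod_lR_{l,\sigma_l,i}$. This gives 2.
Finally, $R_{l,\sigma_l}\equiv R_{l,\sigma_l,i}$ at cost $2^{O(w)}$ by
Lemma~\ref{lem:local}. Replacing one factor at a time again,
$\prod_lR_{l,\sigma_l}\equiv P_\sigma$ at cost $L2^{2\kappa n+O(w)}$.
Summing over $\sigma$ gives 1.
\end{proof}

\section{Circular DNF-Resolution vs Exhaustive Search}

We can now prove that Strong ETH fails for circular proofs with DNFs.

\begin{theorem}\label{thm:half}
For every $k$ and every $\epsilon>0$ there is a $K$ such that every
unsatisfiable $k$-CNF with $n$ variables has a Circular $\Res(K)$
refutation of size $O(2^{(1/2+\epsilon)n})$, where the hidden constant
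depends only on $k$ and $\epsilon$.
\end{theorem}

\subsection{Summing over a Separated Formula}

The first part of the next lemma is the one that we need here. The
second is for Section~\ref{sec:sos}.

\begin{lemma}\label{lem:sumout}
Let the $n$ variables be divided into sets $Y$ and $Z$. Let $A$ be a CNF
that is separated by a partition $\Pi$ into $g$ parts of at most $s$
variables, and let $S=\sum_{z\in\{0,1\}^Z}[A|_z]$.
\begin{enumerate}\itemsep=0pt
\item $S\equiv\sum_{y\in\{0,1\}^Y}\lambda_y[y]$ for some $\lambda_y$, at
cost $g\,2^{\max(|Y|,|Z|)+O(s)}$. This uses only unit clauses and
subclauses of clauses of $A$.
\item $S\equiv S'$ for some $S'$ that is separated by $\Pi$ and has
$|S'|\leq(n+1)^g$, at cost $g(n+1)^g2^{|Z|+O(s)}$ and width at most $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_a$ and $Z_a$ be the intersections of $Y$ and $Z$ with the $a$-th
part, and write $A=A_1\wedge\cdots\wedge A_g$ with $A_a$ over that part.
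As formal sums,
\[
S=\prod_{a=1}^gS_a,\qquad\text{where}\qquad
S_a=\sum_{z\in\{0,1\}^{Z_a}}[A_a|_z].
\]
Each $S_a$ is over $Y_a$ and has at most $2^{|Z_a|}$ terms.

For 1, number the parts so that those with $|Y_a|\leq|Z_a|$ come first.
By Lemma~\ref{lem:local}, at cost $2^{O(s)}$ we can replace $S_a$ by a
combination of the $2^{|Y_a|}$ assignments to $Y_a$. Do so for
$a=1,\ldots,g$ in this order. At step $a$ the product of the other
factors has at most $2^{e(a)}$ terms, where
\[
e(a)=\sum_{b<a}|Y_b|+\sum_{b\geq a}|Z_b|.
\]
The sequence $e(1),\ldots,e(g+1)$ starts at $|Z|$ and ends at $|Y|$. By
the choice of the order, it is first non-increasing and then increasing.
So $e(a)\leq\max(|Y|,|Z|)$, and part 1 of Lemma~\ref{lem:basic} gives
the cost.

For 2, the values of $S_a$ are integers between $0$ and $2^n$. Use
Lemma~\ref{lem:local} to replace $S_a$ by a combination of $n+1$ CNFs
over $Y_a$, one for each binary digit. At each step the product of the
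other factors has at most $(n+1)^g2^{|Z|}$ terms.
\end{proof}

\subsection{Proof of the Upper Bound}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
We may assume that $k\geq2$, that $\epsilon\leq1/2$, and that $n$ is
large in terms of $k$ and $\epsilon$. Take $\Delta$ from
Theorem~\ref{thm:ipz}. Choose $g=2^\gamma\geq1/\epsilon$. Then choose a
multiple $c$ of $\gamma$ so large that $c\geq\max(c_0,g)$ and
$\kappa=2k\Delta c^{-1/7}\leq\epsilon$. Let $K=w=k2^c$. None of these
numbers depends on $n$. All the relations below have width at most $K$.

Let $F$ be the given formula, and let $G$ be one of the formulas of
Lemma~\ref{lem:sparse}. Divide the variables into sets $Y$ and $Z$ of
size at most $\lceil n/2\rceil$. With $y$ and $z$ ranging over their
assignments, we claim that
\begin{equation}\label{eq:chain}
[G]\;\equiv\;\sum_z[G|_z\wedge z]\;\leq\;\sum_z[G|_z]
\;\equiv\;\sum_\sigma\sum_zP_\sigma|_z\;\equiv\;\sum_y\lambda_y[y].
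\end{equation}
The first two steps use parts 4, 5 and 2 of Lemma~\ref{lem:basic}, and
cost $2^{n/2}n^{O(1)}$. The third restricts the relation of
Theorem~\ref{thm:sep} by each $z$, and costs
$2^{n/2+3\epsilon n}n^{O(1)}$. The fourth applies part 1 of
Lemma~\ref{lem:sumout}, with $s=2n/g\leq2\epsilon n$, to each of the at
most $2^{2\epsilon n}$ terms of the $P_\sigma$. It costs
$2^{n/2+O(\epsilon n)}$.

The last two steps preserve the value, so $\lambda_y=\sum_zG(y,z)$.
Since $G$ is unsatisfiable, every $\lambda_y$ is zero. Hence
\eqref{eq:chain} says that $[G]\leq0$. Summing over $G$, we get
$[F]\leq0$ at cost $2^{n/2+O(\epsilon n)}$, with an absolute constant in
the exponent. Apply Lemma~\ref{lem:circular}, and rescale $\epsilon$.
\end{proof}

\section{Sums-of-Squares with Clause Variables}\label{sec:sos}

The exponent $n/2$ comes from the inequality in~\eqref{eq:chain}, which
we justify by listing the non-negative summands. Squares give a shorter
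reason for being non-negative.

\begin{theorem}\label{thm:sos}
For every fixed $k$, every unsatisfiable $k$-CNF with $n$ variables has
a DNF-SOS refutation of size $2^{O(n/\log\log n)}$.
\end{theorem}

\begin{theorem}\label{thm:lower}
There are a $\delta>0$ and, for infinitely many $n$, an unsatisfiable
3-CNF with $n$ variables whose DNF-SOS refutations and Circular
DNF-Resolution refutations all have size at least $2^{n^\delta}$.
\end{theorem}

\subsection{Changing the Partition}

We will have to multiply formal sums that are separated by different
partitions. The next lemma lets us move them to a common one first.

\begin{lemma}\label{lem:two}
Let $\Pi$ and $\Pi'$ be partitions into $g$ parts of at most $s$
variables. Let $P$ be separated by $\Pi$ and $P'$ by $\Pi'$, each with
at most $M$ terms. If they have the same value, then $P\equiv P'$ at
cost $(2M)^{O(g^3)}2^{O(s)}$ and width at most $s$.
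\end{lemma}

\begin{proof}
Suppose first that $\Pi=\Pi'$. Write
$P-P'=\sum_{j\leq2M}\lambda_j\prod_a[A_{j,a}]$, with $A_{j,a}$ over the
$a$-th part. For each $a$, choose among the $A_{j,a}$ a basis of the
space of functions that they span. By Lemma~\ref{lem:local}, replace
each factor by its expansion in this basis, one factor at a time. This
costs $(2M)^{O(g)}2^{O(s)}$ in total. The result is a combination of
products of basis elements, and its value is zero. These products are
linearly independent functions, so the result is the zero formal sum.

In general, let $f$ be the common value, and let $V$ and $V'$ be parts
of $\Pi$ and $\Pi'$. The restrictions of $f$ by assignments to the
complement of $V$ span a space of dimension at most $M$. Choose
assignments $\zeta_1,\ldots,\zeta_M$ whose restrictions span it. Then
every function on $V\cap V'$ that is obtained from $f$ by fixing all
other variables is a linear combination of functions
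$(f|_{\zeta_l})|_\tau$, where $\tau$ is an assignment to
$V\setminus V'$. Let $A'_1,\ldots,A'_M$ be the factors over $V'$ of the
terms of $P'$. Under $\zeta_l$ and $\tau$ all other factors become
constants, and $A'_j$ does not depend on $\tau$. So all these functions
lie in the span of the $M^2$ CNFs $A'_j|_{\zeta_l}$.

This holds for each of the $g^2$ cells $V\cap V'$, so $f$ lies in the
tensor product of these $g^2$ spans. Thus $f$ is the value of a formal
sum $P''$ with at most $M^{2g^2}$ terms that is separated by both $\Pi$
and $\Pi'$. The first case gives $P\equiv P''\equiv P'$.
\end{proof}

\subsection{Proof of the Upper Bound}

\begin{proof}[Proof of Theorem~\ref{thm:sos}]
Let $k\geq2$ and let $n$ be large. Put
$r=\lfloor(\log\log n)/10\rfloor$ and $\epsilon=1/r$, so that
Theorem~\ref{thm:ipz} gives $\Delta=r^{O(1)}$. Let $g=2^\gamma$ satisfy
$r^2\leq g<2r^2$, and let $c$ be the largest multiple of $\gamma$ that
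is at most $(\log n)/(4k)$. The hypotheses of Theorem~\ref{thm:sep}
hold, and $w\leq kn^{1/4}$. Put
\[
s=2n/g,\qquad\rho=2^r\big(\kappa n+g\log(n+1)\big).
\]
Since $2^r\kappa\leq r^{O(1)}(\log n)^{1/10-1/7}$, we have
$g^3\rho=O(n/r)$.

Call a quantity \emph{small} if it is $2^{O(n/r)}$. Every clause below
has width at most $s$. The number of such clauses is
$2^{O(n\log g/g)}$, so every CNF below has small size.
Lemma~\ref{lem:two} has small cost whenever $M\leq2^{3\rho}$. All
relations in the rest of the proof have small cost. Fix one of the
formulas $G$ of Lemma~\ref{lem:sparse}, and apply Theorem~\ref{thm:sep}
to it.

\medskip\noindent
\emph{First step: nested sums of squares.}
Divide the variables into sets $X_1,\ldots,X_r$ of size at most
$\lceil n/r\rceil$. For $j=r,\ldots,0$ we define functions
$f_{j,\sigma}$ of $X_1\cup\cdots\cup X_j$. At level $r$ they are the
$f_\sigma$. The indices of level $j-1$ are the pairs of indices of level
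$j$, and
\[
f_{j-1,(\sigma,\tau)}
=\sum_{e\in\{0,1\}^{X_j}}(f_{j,\sigma}f_{j,\tau})|_e.
\]
Each level has at most $2^\rho$ indices. The sums
$f_j=\sum_\sigma f_{j,\sigma}$ satisfy $f_{j-1}=\sum_e(f_j|_e)^2$. As
$f_r=G=0$, they all vanish.

By part 2 of Lemma~\ref{lem:sumout},
\[
\rk_{\Pi_i}(f_{j-1,(\sigma,\tau)})\leq
(n+1)^g\rk_{\Pi_i}(f_{j,\sigma})\rk_{\Pi_i}(f_{j,\tau}).
\]
By induction from part 3 of Theorem~\ref{thm:sep}, for all $j$ and
$\sigma$,
\begin{equation}\label{eq:avg}
\frac1q\sum_i\log\rk_{\Pi_i}(f_{j,\sigma})
\leq2^{r-j}\kappa n+(2^{r-j}-1)g\log(n+1)\leq\rho.
\end{equation}
So $f_{j,\sigma}$ is the value of a formal sum $P_{j,\sigma}$ that is
separated by some $\Pi_i$ and has at most $2^\rho$ terms. We choose its
CNFs to be linearly independent as functions. By part 4 of
Theorem~\ref{thm:sep}, the values of $f_{j,\sigma}$ are dyadic rationals
of $n^{O(1)}$ bits. By Cramer's rule, the coefficients of $P_{j,\sigma}$
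then have a small number of bits. At level $0$ the functions are
constants, and we choose multiples of $[\top]$.

Let $Q_j=\sum_\sigma P_{j,\sigma}$. Then $Q_0$ is the zero formal sum,
and $[G]\equiv Q_r$ by Theorem~\ref{thm:sep} and Lemma~\ref{lem:two}.

\medskip\noindent
\emph{Second step: deriving the recurrence.}
We claim that
\begin{equation}\label{eq:rec}
Q_{j-1}\equiv\sum_{e\in\{0,1\}^{X_j}}(Q_j|_e)^2.
\end{equation}
Fix $\sigma$ and $\tau$. By~\eqref{eq:avg} there is a single $i$, and
there are formal sums $P$ and $P'$ separated by $\Pi_i$, with values
$f_{j,\sigma}$ and $f_{j,\tau}$, such that $P$, $P'$ and $PP'$ have at
most $2^{2\rho}$ terms. Lemma~\ref{lem:two} gives
$P_{j,\sigma}\equiv P$ and $P_{j,\tau}\equiv P'$. Therefore
\[
\sum_e(P_{j,\sigma}P_{j,\tau})|_e\;\equiv\;\sum_e(PP')|_e
\;\equiv\;S'\;\equiv\;P_{j-1,(\sigma,\tau)}.
\]
The first relation is part 1 of Lemma~\ref{lem:basic}. The second is
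part 2 of Lemma~\ref{lem:sumout}, applied to each term of $PP'$. It
yields an $S'$ that is separated by $\Pi_i$ and has at most $2^{3\rho}$
terms. The third is Lemma~\ref{lem:two}. Summing over $\sigma$ and
$\tau$ proves~\eqref{eq:rec}.

\medskip\noindent
\emph{Third step: using the squares.}
Write $P\preceq Q$ if $Q-P$ is a sum of a small number of summands
$\lambda\,\partial(A,C)$ and $\mu R^2$, where $\mu\geq0$ and $R$ is a
formal sum of small bit size. This includes $P\leq Q$, since
$[A]=[A]^2$. Let $e$ and $e'$ range over $\{0,1\}^{X_j}$.
By~\eqref{eq:rec} and parts 4 and 5 of Lemma~\ref{lem:basic},
\[
Q_j^2\;\equiv\;\sum_e\big([e]\cdot Q_j|_e\big)^2
\;\preceq\;\sum_{e,e'}\big([e']\cdot Q_j|_e\big)^2
\;\equiv\;\sum_e(Q_j|_e)^2\;\equiv\;Q_{j-1}.
\]
Let $\theta_r=2^{-n-1}$ and $\theta_{j-1}=\theta_j^2$. We show that
$Q_j\preceq\theta_j[\top]$ by induction on $j$. This is clear for $j=0$.
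For $j>0$, the square of $Q_j-\theta_j[\top]$ gives
\[
2\theta_jQ_j\;\preceq\;Q_j^2+\theta_j^2[\top]
\;\preceq\;Q_{j-1}+\theta_j^2[\top]\;\preceq\;2\theta_j^2[\top].
\]
Hence $[G]\preceq2^{-n-1}[\top]$. Summing over the at most $2^n$
formulas $G$, we get $[F]\preceq\frac12[\top]$. Together
with~\eqref{eq:hyp}, this gives an identity of formal sums
\[
-[\top]=\sum_i\mu_iR_i^2+\sum_j\lambda_j\,\partial(A_j,C_j)
-2\sum_{C\in F}[\overline{C}]
\]
with a small number of summands. Once the $R_i$, $A_j$ and $C_j$ are
fixed, the conditions on the $\mu_i\geq0$ and the $\lambda_j$ form a
linear program of small bit size. So these coefficients can be taken to
have small bit size too.

Now read $[A]$ as the monomial $Y^A$. Formal sums multiply as
polynomials do modulo the axioms $Y_C^2-Y_C$, and $\partial(A,C)$
becomes $Y^A(1-Y_C-Y^{\overline{C}})$. Making the multiples of
$Y_C^2-Y_C$ explicit increases the size polynomially. The result is a
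DNF-SOS refutation of small size.
\end{proof}

\subsection{Proof of the Lower Bound}

Here we only combine two classical results. Let $V$ be a set of odd
cardinality $N$, with a variable $x_e$ for each pair $e\subseteq V$. The
\emph{matching equations} on $V$ are $x_e^2=x_e$, $x_ex_f=0$ for
distinct intersecting pairs, and $\sum_{e\ni v}x_e=1$ for $v\in V$.

\begin{theorem}[\cite{Gri01}]\label{thm:gri}
Every Sums-of-Squares refutation of the matching equations on a set of
odd cardinality $\ell$ has degree $\Omega(\ell)$.
\end{theorem}

A \emph{matching tree} is a decision tree in which each node asks for
the partner of a vertex that is still unmatched, with one child for each
other unmatched vertex. Its branches are partial matchings. The second
result is the existence of evaluations by such trees. Its formulas are
built from the $x_e$ by negations and disjunctions of unbounded fan-in.

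\begin{theorem}[\cite{BP96,BIKPP96}]\label{thm:eval}
For all $d$ and $a$ there is a $\delta>0$ such that the following holds
for large odd $N$. Let $\Gamma$ be a set of at most $2^{N^\delta}$
formulas of depth at most $d$ that is closed under subformulas. Then
there is a partial matching $\pi_0$ that leaves a set $V'$ of
$\ell\geq N^\delta$ vertices unmatched, and for each $\varphi\in\Gamma$
there is a matching tree $T_\varphi$ on $V'$ of height at most $\ell/a$
with branches labelled $0$ or $1$, such that:
\begin{enumerate}\itemsep=0pt
\item If $e\subseteq V'$, the only $1$-branch of $T_{x_e}$ is $\{e\}$.
Otherwise $T_{x_e}$ is a single leaf, labelled $1$ exactly when
$e\in\pi_0$.
\item $T_{\neg\varphi}$ is $T_\varphi$ with the labels reversed.
\item If $\varphi=\bigvee_i\varphi_i$, then every $1$-branch of
$T_\varphi$ contains a $1$-branch of some $T_{\varphi_i}$, and no
$0$-branch of $T_\varphi$ is compatible with a $1$-branch of any
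$T_{\varphi_i}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
List the pairs that contain $v$ as $e(v,1),\ldots,e(v,N-1)$, and take
new variables $p_{v,j}$. The formula $F$ has the clauses
$\neg x_e\vee\neg x_f$ for distinct intersecting pairs and, for each
$v$, the clauses
\[
\neg p_{v,1}\vee x_{e(v,1)},\qquad
\neg p_{v,j}\vee p_{v,j-1}\vee x_{e(v,j)}\quad(1<j<N),\qquad
p_{v,N-1}.
\]
It is an unsatisfiable 3-CNF with $O(N^2)$ variables. A refutation of
size $S$ in either system gives an identity
\begin{equation}\label{eq:general}
-[\top]=\sum_i\mu_iR_i^2+\sum_j\lambda_j\,\partial(A_j,C_j)
+\sum_{C\in F}Q_C\,[\overline{C}]
\end{equation}
with $\mu_i\geq0$, whose CNFs have total size $(SN)^{O(1)}$ even after
the products are expanded. For DNF-SOS, reduce modulo $Y_C^2-Y_C$. For a
circular refutation, compute $\sum_A\beta(A)[A]$ as in
Lemma~\ref{lem:circular}, and divide by $\beta(\top)$.

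Read $p_{v,j}$ as the formula $\neg\neg\bigvee_{i\leq j}x_{e(v,i)}$, a
unit clause as its literal, any other clause as the disjunction of its
literals, and a CNF $A$ as $\neg\bigvee_{C\in A}\neg C$. Let $\Gamma$
consist of the subformulas of all CNFs in~\eqref{eq:general} and its
expansion, together with those of $\{C\}$ and $\overline{C}$ for all
clauses $C$ involved. Their depth is bounded by a constant. Fix a large
constant $a$, and suppose that $\Gamma$ is small enough for
Theorem~\ref{thm:eval}. It suffices to reach a contradiction.

Say that a partial matching $\pi$ on $V'$ \emph{decides} $\varphi$ if it
contains a branch of $T_\varphi$, and let $\pi(\varphi)$ be the label of
that branch. By 3, if $\pi$ decides a disjunction, then the value is $1$
exactly when $\pi$ decides some disjunct with value $1$. Likewise, if
$\pi$ decides a CNF, then the value is $0$ exactly when $\pi$ decides
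one of its clauses with value $0$. Therefore
\begin{equation}\label{eq:localtruth}
\pi(\top)=1,\qquad\pi(A\wedge B)=\pi(A)\pi(B),\qquad
\pi(\{C\})+\pi(\overline{C})=1,
\end{equation}
provided that $\pi$ decides the CNFs in the equation and, in the last
one, the clause $C$.

Moreover $\pi(\overline{C})=0$ for $C\in F$, provided that $\pi$ decides
$\overline{C}$ and the literals of $C$, and that $\pi\cup\pi_0$ matches
$v$ in case $C=p_{v,N-1}$. Indeed, two intersecting pairs cannot both
have value $1$. And when $\pi$ decides $p_{v,j}$, the value is $1$
exactly when $\pi\cup\pi_0$ contains some $e(v,i)$ with $i\leq j$.

Write $x_\pi=\prod_{e\in\pi}x_e$, and let $h_A$ be the sum of $x_\pi$
over the $1$-branches of $T_A$. Write $\sim$ for equality modulo
multiples of the matching equations on $V'$ of degree $O(\ell/a)$. Any
constant number of formulas is decided by all branches of one matching
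tree $T$ of height $O(\ell/a)$, obtained by running their trees in turn.
We may also let $T$ ask for one given vertex. By induction on $T$ we
have $\sum_{\pi\in T}x_\pi\sim1$. If $\pi$ decides $A$, then it contains
one branch of $T_A$ and is incompatible with the others, so
$x_\pi h_A\sim\pi(A)x_\pi$. Multiplying by $\sum_{\pi\in T}x_\pi$, we
can thus turn~\eqref{eq:localtruth} into
\[
h_\top\sim1,\qquad h_{A\wedge B}\sim h_Ah_B,\qquad
h_{\{C\}}+h_{\overline{C}}\sim1,
\]
and we get $h_{\overline{C}}\sim0$ for $C\in F$ in the same way. Apply
the linear map $h:[A]\mapsto h_A$ to~\eqref{eq:general}. The result is
$-1\sim\sum_i\mu_ih(R_i)^2$, a refutation of degree $O(\ell/a)$ with an
absolute hidden constant. For large $a$ this contradicts
Theorem~\ref{thm:gri}.
\end{proof}

\section{Concluding Remarks}

Theorems~\ref{thm:sos} and~\ref{thm:lower} place the worst-case size of
DNF-SOS refutations of 3-CNFs between $2^{n^{\Omega(1)}}$ and
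$2^{O(n/\log\log n)}$. The parity principle has polynomial-size
$\mathrm{TC}^0$-Frege proofs by counting. So DNF-SOS does not simulate
$\mathrm{TC}^0$-Frege, and a proof system need not have that strength
for ETH to fail in it.

Our methods stop short of three natural goals. First, the constant $K$
in Theorem~\ref{thm:half} is very large and grows with $k$. We do not
know whether Strong ETH holds for Circular Resolution itself, and the
question for ordinary Resolution remains open too.

Second, we do not know whether the exponent $1/2$ can be lowered without
squares. In~\eqref{eq:chain} we pay $2^{|Z|}$ to justify the inequality
and $2^{|Y|}$ to evaluate the sum, so a different division of the
variables does not help.

Third, we do not remove the cycles. The identity of
Lemma~\ref{lem:hops} depends on cancellation, and the flows are what
allow a proof with DNFs to use it. We do not know whether acyclic
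$\Res(K)$, or Bounded-Depth Frege, has any saving over exhaustive search
that is independent of $k$.

\end{document}
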